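\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-parabolic diffusion problems: a short proof]{A short construction of weak solutions to one-dimensional non-parabolic diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kim and Yan on one-dimensional diffusion equations with a flux of the H\"ollig, Perona--Malik or non-Fourier type. The weak solutions are obtained by adding almost orthogonal series of modulated sine waves to solutions of parabolic problems. Their energy is then found from the fundamental theorem of calculus. No category argument, covering argument or control of volume fractions is needed. The proof also shows that the solutions with gradient blow-up and vanishing energy can be taken global in time, and that the energy limits hold without time averaging.
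\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the no-flux problem
\begin{equation}\label{ibP}
\begin{cases}
u_t=(\sigma(u_x))_x & \text{in $\Omega\times(0,\infty)$},\\
u=u_0 & \text{on $\Omega\times\{t=0\}$},\\
\sigma(u_x)=0 & \text{on $\partial\Omega\times(0,\infty)$},
\end{cases}
\end{equation}
on an interval $\Omega=(0,L)$, with a continuous flux $\sigma$ that is not monotone. We fix $\alpha\in(0,1)$ and always assume that
\begin{equation}\label{datum}
u_0\in C^{2+\alpha}(\bar\Omega),\qquad u_0'(0)=u_0'(L)=0.
\end{equation}
The associated energy is
\[
\mathcal E(w)=\int_0^L W(w')\,dx,\qquad\text{where $W'=\sigma$ and $\min W=0$.}
\]
A \emph{global weak solution} to (\ref{ibP}) is a function $u$, Lipschitz on $\bar\Omega\times[0,\tau]$ for every $\tau$, such that $q=\sigma(u_x)$ satisfies
\begin{equation}\label{weak}
\int_0^L\big(u(x,\tau)\zeta(x,\tau)-u_0(x)\zeta(x,0)\big)\,dx=\int_0^\tau\!\!\int_0^L(u\zeta_t-q\zeta_x)\,dxdt
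\end{equation}
for all $\tau\ge0$ and $\zeta\in C^\infty(\bar\Omega\times[0,\infty))$. The mean value of such a solution over $\Omega$ is constant in time.

Non-monotone fluxes occur in phase transitions \cite{Ho} and in image processing \cite{PM}. H\"ollig \cite{Ho} found infinitely many weak solutions for a piecewise linear flux. Zhang \cite{Zh1,Zh2} treated nonlinear fluxes by recasting the equation as a differential inclusion, and Kim and Yan \cite{KY1,KY2} developed this approach further. In \cite{KY} they constructed solutions with prescribed long-time behavior: eventual smoothing, gradient blow-up with vanishing energy, and allocation of energy between two wells.

The proof in \cite{KY} combines Baire's theorem with a long density lemma. That lemma has to control a ``transition gauge'', which records the volume fractions of two phases. The blow-up theorem, the hardest result of \cite{KY}, needs in addition a branching iteration. Later, Choi, Kim and Koh \cite{CKK1,CKK2} solved related one-dimensional inclusions by the convex integration method of M\"uller and \v Sver\'ak \cite{MS}. Guo, Kim and Yan \cite{GKY} gave a streamlined scheme for diffusion systems. It approaches the graph of the flux through a sequence of auxiliary open sets, using building blocks with prescribed volume fractions.

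Our purpose is to prove all seven main theorems of \cite{KY} without these devices. The equation splits into the linear law $u_t=q_x$ and the constraint $q=\sigma(u_x)$. The substitution
\[
(u,q)\longmapsto(u+\psi_x,\,q+\psi_t),\qquad \psi=-N^{-2}A(x,t)\sin Nx,
\]
preserves the linear law. It moves the point $(u_x,q)$ horizontally by $A\sin Nx$, up to an error $O(1/N)$. We take $A$ comparable to the distance from this point to two arcs of the graph of $\sigma$, and repeat. The increments are almost orthogonal in $L^2$ and have bounded partial sums. So their norms tend to zero, and hence so does the distance. The gauge is unnecessary because the correction does not change $\int u_x\,dx$ across a perturbed interval. A single stopping rule replaces the branching iteration.

Several ingredients are borrowed. The reformulation is due to Zhang. The modified fluxes, the potential $\psi$ and the idea of restarting the flow at lower and lower flux levels all appear in \cite{KY}. Oscillations with amplitude governed by the current defect go back to Nash \cite{Na}. Our iteration is modeled on the localized plane waves and the $L^2$-gain argument of De Lellis and Sz\'ekelyhidi \cite[Sections 3--5]{DS1}, and on the toy example in \cite[Section 5.1]{DS2}. The point of this paper is that the most elementary form of that mechanism already gives the full results of \cite{KY}. The only theorems on partial differential equations that we quote are the three classical parabolic facts in Subsection \ref{sec:parabolic}.

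The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} collects the tools, including the statement of the oscillation lemma. Eventual smoothing, blow-up and allocation of energy are treated in Sections \ref{sec:smoothing}, \ref{sec:blowup} and \ref{sec:NF}, respectively. The oscillation lemma is proved in Section \ref{sec:osc}.

\section{Statement of main results}\label{sec:results}

Set $\Omega_\tau=\Omega\times(0,\tau)$ and $\|\cdot\|_\infty=\|\cdot\|_{L^\infty(\Omega)}$. Let $\bar u_0$ be the mean of $u_0$, and let $m_0\le0\le M_0$ be the minimum and maximum of $u_0'$. Parabolic H\"older spaces are those of \cite{LSU}. Two definitions will shorten the statements.

\begin{defn}
A function $u\in C^{2,1}(\bar\Omega_\infty)$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $u\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_\tau)$ for every $\tau<\infty$;
\item[(R2)] $\max u(\cdot,t)$ is nonincreasing, $\min u(\cdot,t)$ is nondecreasing, and $\bar u_0$ lies between them;
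\item[(R3)] $\max u_x(\cdot,t)$ is nonincreasing, $\min u_x(\cdot,t)$ is nondecreasing, and $0$ lies between them;
\item[(R4)] $\|u(\cdot,t)-\bar u_0\|_{W^{1,\infty}(\Omega)}\le Ce^{-\gamma t}$ for some $C,\gamma>0$ and all $t\ge0$.
\end{itemize}
In the theorems of this section, $C$ and $\gamma$ depend only on $u_0$, $\sigma$, $L$ and the intervals named in the hypotheses.
\end{defn}

For each type of flux we specify below a set of levels $r$ and two solutions $s^-_r<s^+_r$ of $\sigma(s)=r$, which depend continuously on $r$. A nondegenerate compact interval $I$ of such levels is called \emph{admissible}. Its two \emph{phases} are the disjoint intervals $S^\pm(I)=\{s^\pm_r\,|\,r\in I\}$.

\begin{defn}
Let $Q_k\subset\Omega_\infty$ be disjoint open sets and let $I_k$ be admissible intervals. We call $u$ a \emph{mixture} of $u^*$ over the pairs $(Q_k,I_k)$, with tolerances $\epsilon_k>0$, if
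\begin{itemize}
\item[(M1)] $u=u^*$ in $\bar\Omega_\infty\setminus\bigcup_kQ_k$, and $u_x=u^*_x$ a.e. in this set;
\item[(M2)] $\|u-u^*\|_{L^\infty(Q_k)}<\epsilon_k$ and $\|u_t-u^*_t\|_{L^\infty(Q_k)}<\epsilon_k$;
\item[(M3)] $u_x\in S^-(I_k)\cup S^+(I_k)$ a.e. in $Q_k$, and if $Q_k\ne\emptyset$, each of the two phases occurs on a subset of $Q_k$ of positive measure.
\end{itemize}
\end{defn}

\subsection{H\"ollig type equations}
The flux is of the \emph{H\"ollig type} if there are numbers $0<\bar s_1<s_1<s_2<\bar s_2$ such that $\sigma(0)=0$, $\sigma>0$ on $[s_1,s_2]$, and
\begin{equation}\label{N-shape}
\begin{cases}
\text{$\sigma$ is $C^3$ with $\sigma'>0$ on $(-\infty,s_1)\cup(s_2,\infty)$},\\
\sigma(\bar s_1)=\sigma(s_2)<\sigma(s_1)=\sigma(\bar s_2).
\end{cases}
\end{equation}
The levels are the numbers $r\in(\sigma(s_2),\sigma(s_1))$, with $s^-_r\in(\bar s_1,s_1)$ and $s^+_r\in(s_2,\bar s_2)$.

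\begin{thm}[Global classical solution]\label{thm:H-classical}
If $M_0<s_1$, then (\ref{ibP}) has exactly one solution in $C^{2,1}(\bar\Omega_\infty)$, and this solution is regular.
\end{thm}

\begin{thm}[Eventual smoothing]\label{thm:H}
Let $M_0>\bar s_1$, and let $I=[r_1,r_2]$ be any admissible interval with $s^-_{r_1}<M_0$. There is a regular function $u^*$ such that the subsets
\[
Q_1=\{s^-_{r_1}<u^*_x<s^+_{r_2}\},\qquad Q_2=\{u^*_x>s^+_{r_2}\}
\]
of $\Omega_\infty$ have the following properties:
\begin{itemize}
\item[(1)] the set $\{u^*_x\ge s^-_{r_1}\}$ has compact closure in $\Omega\times[0,\infty)$;
\item[(2)] $0\le\sup_{Q_2}t<\sup_{Q_1}t<\infty$, where $\sup\emptyset=0$;
\item[(3)] for every $\epsilon>0$, infinitely many global weak solutions to (\ref{ibP}) are mixtures of $u^*$ over $(Q_1,I)$ with tolerance $\epsilon$.
\end{itemize}
\end{thm}

\subsection{Perona--Malik type equations}
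The flux is of the \emph{Perona--Malik type} if there are numbers $s_1<0<s_2$ such that $\sigma$ is $C^3$ with $\sigma'>0$ on $(s_1,s_2)$, $\sigma$ is strictly decreasing on $(-\infty,s_1]$ and on $[s_2,\infty)$, and $\sigma(0)=\sigma(\pm\infty)=0$. The levels are the nonzero numbers $r\in(\sigma(s_1),\sigma(s_2))$. For these the equation $\sigma(s)=r$ has exactly two solutions $s^-_r<s^+_r$, and both have the sign of $r$.

\begin{thm}[Global classical solution]\label{thm:PM-classical}
If $s_1<m_0$ and $M_0<s_2$, then (\ref{ibP}) has exactly one solution in $C^{2,1}(\bar\Omega_\infty)$, and this solution is regular.
\end{thm}

\begin{thm}[Eventual smoothing]\label{thm:PM}
Let $I_1=[r_1',r_1]$ and $I_2=[r_2,r_2']$ be admissible intervals such that
\begin{equation}\label{PM-range}
r_1<0<r_2,\qquad s^-_{r_1}<m_0,\qquad M_0<s^+_{r_2}.
\end{equation}
Assume that $[m_0,M_0]$ is not contained in $[s^+_{r_1},s^-_{r_2}]$. There is a regular function $u^*$ such that the subsets $Q_i=\{s^-_{r_i}<u^*_x<s^+_{r_i}\}$ $(i=1,2)$ of $\Omega_\infty$ have the following properties:
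\begin{itemize}
\item[(1)] the set $\{u^*_x\notin(s^+_{r_1},s^-_{r_2})\}$ has compact closure in $\Omega\times[0,\infty)$;
\item[(2)] $Q_1\ne\emptyset$ if and only if $m_0<s^+_{r_1}$, and $Q_2\ne\emptyset$ if and only if $M_0>s^-_{r_2}$;
\item[(3)] for every $\epsilon>0$, infinitely many global weak solutions to (\ref{ibP}) are mixtures of $u^*$ over $(Q_1,I_1)$ and $(Q_2,I_2)$ with tolerance $\epsilon$.
\end{itemize}
\end{thm}

\begin{thm}[Blow-up with vanishing energy]\label{thm:blowup}
Let $u_0$ be nonconstant. There are times $0=t_0<t_1<\cdots$ tending to $\infty$, an open set $G\subset\R^2$ containing $\partial\Omega\times[0,\infty)$, and infinitely many global weak solutions $u$ to (\ref{ibP}) such that
\begin{itemize}
\item[(1)] $u\in C^{2+\alpha,1+\alpha/2}(\overline{G\cap\Omega_\tau})$ for every $\tau<\infty$;
\item[(2)] $\|u(\cdot,t)-\bar u_0\|_\infty\to0$ as $t\to\infty$;
\item[(3)] $\|u_x\|_{L^\infty(\Omega\times(t_j,t_{j+1}))}\to\infty$ as $j\to\infty$;
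\item[(4)] $\mathcal E(u(\cdot,t))\to0$ as $t\to\infty$.
\end{itemize}
\end{thm}

\subsection{Non-Fourier type equations}
The flux is of the \emph{non-Fourier type} if (\ref{N-shape}) holds for some $\bar s_1<s_1<0<s_2<\bar s_2$, if $\sigma(s_2)<\sigma(0)=0<\sigma(s_1)$, and if $\sigma$ has exactly three zeros. The levels and the numbers $s^\pm_r$ are defined as for the H\"ollig type. The two wells of $W$ are at $s^\pm_0$.

\begin{thm}[Allocation of energy]\label{thm:NF}
Let $\lambda_0=-s^-_0/(s^+_0-s^-_0)$. There are infinitely many global weak solutions $u$ to (\ref{ibP}) such that, as $t\to\infty$,
\begin{itemize}
\item[(1)] $\|u(\cdot,t)-\bar u_0\|_\infty\to0$;
\item[(2)] $\|\dist(u_x(\cdot,t),\{s^-_0,s^+_0\})\|_\infty\to0$ outside a null set of times;
\item[(3)] $\mathcal E(u(\cdot,t))\to L\big(\lambda_0W(s^+_0)+(1-\lambda_0)W(s^-_0)\big)$ outside a null set of times.
\end{itemize}
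\end{thm}

\begin{remk}
We compare with the arXiv version of \cite{KY}. Theorems \ref{thm:H-classical}--\ref{thm:PM-classical} are its Theorems 2.1--2.3. Theorem \ref{thm:PM} contains its Theorems 2.4 and 2.5. For the latter, where $m_0=0$, take any fixed $I_1$; then $Q_1=\emptyset$ and $\min u^*_x(\cdot,t)=0$ by (R3). The values of $u_x$ on the level sets of $u^*_x$ called $F^\pm$ and $F_i$ in \cite{KY} are given by (M1).

Theorems \ref{thm:blowup} and \ref{thm:NF} strengthen its Theorems 2.6 and 2.7. There the blow-up solutions live up to an undetermined time $T\in(0,\infty]$, and both energy limits are proved for averages over intervals $(t_j,t_{j+1})$. The averaged statements follow from ours, with $t_j=j$ in Theorem \ref{thm:NF}.
\end{remk}

\section{Preliminaries and easy proofs}\label{sec:prelim}

\subsection{Parabolic equations}\label{sec:parabolic}
We use three classical facts.
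\begin{itemize}
\item \emph{Existence} (\cite[Theorem 13.24]{Ln}; see also \cite[Chapter V, \S7]{LSU}). Let $f\in C^3(\R)$ have $f'>0$ and be affine near $\pm\infty$. Under (\ref{datum}), the equation $u_t=f'(u_x)u_{xx}$ has a global solution satisfying (R1), with $u(\cdot,0)=u_0$ and $u_x=0$ on $\partial\Omega\times[0,\infty)$.
\item \emph{Interior regularity} \cite[Chapter 3, \S5]{Fr}. If $y$ is a classical solution of $y_t=\kappa y_{xx}$, where $\kappa>0$ and $\kappa,\kappa_x$ are locally H\"older continuous, then $y_{xxx}$ and $y_{xt}$ exist and are continuous in the interior.
\item \emph{Maximum principle} \cite[Chapter 2]{Fr}. For the same equation, a classical subsolution is bounded above by its maximum on the parabolic boundary. A solution with zero Neumann data is bounded above by its initial maximum.
\end{itemize}

A \emph{parabolic flux} is a function $f\in C^3(\R)$ with $f'>0$ and $f(0)=0$. The next statement is known. Its decay estimate is obtained by comparison, as in \cite{Ki}.

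\begin{pro}\label{pro:parabolic}
Problem (\ref{ibP}), with a parabolic flux $f$ in place of $\sigma$, has a regular solution.
\end{pro}

\begin{proof}
Change $f$ outside $[m_0-1,M_0+1]$ so that it is affine near $\pm\infty$. By (R3), this change will have no effect. Now $f'\ge\lambda$ for some $\lambda>0$, and there is a solution $u$ satisfying (R1).

Put $\kappa=f'(u_x)$ and $q=f(u_x)$. By interior regularity, $q_t=\kappa u_{xt}=\kappa q_{xx}$. Thus $u$ and $q$ both solve $y_t=\kappa y_{xx}$, with zero Neumann and zero Dirichlet data, respectively. The maximum principle and conservation of the mean give (R2) and (R3). The function
\[
B=2\|q(\cdot,0)\|_\infty\,e^{-\lambda t/L^2}\cos\Big(\frac xL-\frac12\Big)
\]
satisfies $B_t-\kappa B_{xx}=(\kappa-\lambda)B/L^2\ge0$, and $B\ge|q|$ on the parabolic boundary. Hence $\lambda|u_x|\le|q|\le B$. Since $\|u(\cdot,t)-\bar u_0\|_\infty\le L\|u_x(\cdot,t)\|_\infty$, (R4) follows.
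\end{proof}

\subsection{Proof of Theorems \ref{thm:H-classical} and \ref{thm:PM-classical}}
Let $J$ be $(-\infty,s_1)$ in the first theorem and $(s_1,s_2)$ in the second. Choose a parabolic flux that equals $\sigma$ near $[m_0,M_0]\subset J$. By (R3), its regular solution $u$ solves (\ref{ibP}).

Let $\tilde u\in C^{2,1}(\bar\Omega_\infty)$ be another solution. If $\tilde u_x$ stays in $J$ up to time $\tau$, testing the two equations with $u-\tilde u$ gives
\[
\frac12\int_0^L(u-\tilde u)^2(x,\tau)\,dx=-\int_{\Omega_\tau}\big(\sigma(u_x)-\sigma(\tilde u_x)\big)(u_x-\tilde u_x)\le0.
\]
So $\tilde u_x=u_x\in[m_0,M_0]$ up to that time. By continuity $\tilde u_x$ never leaves $J$, and $\tilde u=u$. \qed

\subsection{Modified fluxes}
For an admissible interval $I$, define
\[
K(I)=\{(s^\pm_r,r)\,|\,r\in I\},\qquad U(I)=\{(s,r)\,|\,r\in\operatorname{int}I,\ s^-_r<s<s^+_r\}.
\]
The compact set $K(I)$ consists of two arcs of the graph of $\sigma$. The set $U(I)$ is the bounded open region between them.

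\begin{lem}\label{lem:flux}
{\rm(a)} Let $\sigma$ be of the H\"ollig or non-Fourier type, and let $I=[r_1,r_2]$ be admissible, with $r_1<0<r_2$ in the non-Fourier case. Put $a=s^-_{r_1}$ and $b=s^+_{r_2}$. There is a parabolic flux $f$ such that $f=\sigma$ outside $(a,b)$ and $(s,f(s))\in U(I)$ for $a<s<b$.

{\rm(b)} Let $\sigma$ be of the Perona--Malik type, and let $I_1=[r_1',r_1]$ and $I_2=[r_2,r_2']$ be admissible and satisfy (\ref{PM-range}). There is a parabolic flux $f$ such that $f=\sigma$ on $[s^+_{r_1},s^-_{r_2}]$ and
\[
(s,f(s))\in U(I_1)\ \text{ for $m_0\le s<s^+_{r_1}$},\qquad (s,f(s))\in U(I_2)\ \text{ for $s^-_{r_2}<s\le M_0$}.
\]
\end{lem}

\begin{proof}
Let $E$ be the closed set on which $f$ is to equal $\sigma$. Take a smooth $\chi\colon\R\to[0,1]$ that equals $1$ exactly on $E$ and vanishes at distance $\ge\eta$ from $E$. Put $g=\chi\sigma'+(1-\chi)\eta$. For small $\eta$, the function $g$ is positive and $C^2$, and $g=\sigma'$ on $E$. Off $E$, we have $g<\sigma'$ within a distance of $E$ that does not depend on $\eta$. The integral of $g$ over any bounded set disjoint from $E$ is $O(\eta)$.

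(b) Let $f(s)=\int_0^sg$. Then $f<\sigma$ on a fixed interval to the right of $s^-_{r_2}$. On $(s^-_{r_2},M_0]$ we have $r_2<f\le r_2+O(\eta)$ and $\sigma>r_2$. So for small $\eta$,
\[
r_2<f<\min\{\sigma,r_2'\}\quad\text{on $(s^-_{r_2},M_0]$},
\]
which says that $(s,f(s))\in U(I_2)$. The negative side is symmetric.

(a) Let $f(a)=r_1$ and $f'=g+\beta$, where $\beta\in C^\infty_c(s_1,s_2)$ is nonnegative and makes $f(b)=r_2$. In the non-Fourier case, divide the mass of $\beta$ between $(s_1,0)$ and $(0,s_2)$ so that also $f(0)=0$. As in (b), for small $\eta$ we have $f<\sigma$ on $(a,s_1]$ and $f>\sigma$ on $[s_2,b)$. Since $r_1<f<r_2$ on $(a,b)$, this gives $s^-_{f(s)}<s<s^+_{f(s)}$ there.
\end{proof}

\subsection{From subsolutions to solutions}
All the non-classical solutions come from the following lemma. Its proof, given in Section \ref{sec:osc}, is independent of the other results.

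\begin{lem}[Oscillation lemma]\label{lem:osc}
Let $I$ be admissible, let $Q\subset\R^2$ be a nonempty bounded open set, and let $(p,q)\colon Q\to U(I)$ be continuous. For every $\epsilon>0$ there is $\varphi\in C^1(\R^2)$, with $\varphi_x$ Lipschitz and $\varphi_{xt}$ continuous, such that
\begin{itemize}
\item[(i)] $\varphi,\varphi_x,\varphi_t,\varphi_{xt}$ have supremum norm less than $\epsilon$ and vanish outside $Q$, and $\varphi_{xx}=0$ a.e. outside $Q$;
\item[(ii)] $(p+\varphi_{xx},\,q+\varphi_t)\in K(I)$ a.e. in $Q$;
\item[(iii)] $p+\varphi_{xx}$ lies in each of $S^\pm(I)$ on a subset of $Q$ of positive measure.
\end{itemize}
\end{lem}

\begin{pro}\label{pro:mix}
Let $u^*$ be Lipschitz and $q$ be bounded and measurable on every $\bar\Omega_\tau$, and suppose that the pair $(u^*,q)$ satisfies (\ref{weak}). Let $Q_k\subset\Omega_\infty$ be disjoint bounded open sets, not all empty, such that each $\Omega_\tau$ meets only finitely many of them. Assume that
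\begin{itemize}
\item $(u^*_x,q)$ maps $Q_k$ continuously into $U(I_k)$, where $I_k$ is admissible;
\item $q=\sigma(u^*_x)$ a.e. in $\Omega_\infty\setminus\bigcup_kQ_k$.
\end{itemize}
Then, for any $\epsilon_k>0$, infinitely many global weak solutions $u$ to (\ref{ibP}) are mixtures of $u^*$ over the pairs $(Q_k,I_k)$ with tolerances $\epsilon_k$, and satisfy $|\sigma(u_x)-q|<\epsilon_k$ a.e. in $Q_k$.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:osc} to $(u^*_x,q)$ on each nonempty $Q_k$, with $\epsilon=\epsilon_k$. Let $\varphi$ be the locally finite sum of the resulting functions, and put $u=u^*+\varphi_x$. Then (M1)--(M3) hold, and
\[
\sigma(u_x)=q+\varphi_t\quad\text{a.e. in $\Omega_\infty$}.
\]
We have $(\varphi_x)_t=(\varphi_t)_x$, and both $\varphi_x$ and $\varphi_t$ vanish on $\partial\Omega_\infty$. Integration by parts therefore shows that adding $(\varphi_x,\varphi_t)$ to $(u^*,q)$ preserves (\ref{weak}). So $u$ is a global weak solution.

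If $u=u^*$, then $\varphi=0$, which contradicts (ii) because $U(I_k)\cap K(I_k)=\emptyset$. Hence $0<\sup|u-u^*|\le\sup_k\epsilon_k$. Decreasing the $\epsilon_k$ yields infinitely many solutions.
\end{proof}

\section{Eventual smoothing}\label{sec:smoothing}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Take $f$, $a$ and $b$ from Lemma \ref{lem:flux}(a). Let $u^*$ be the regular solution for $f$, and put $q=f(u^*_x)$. Since $a>0$, (1) follows from (R4) and the boundary condition $u^*_x=0$.

The function $M(t)=\max u^*_x(\cdot,t)$ is continuous and nonincreasing, with $M(0)>a$ and $M(\infty)=0$. The set $Q_1$ meets a time level $t>0$ exactly when $M(t)>a$, and $Q_2$ meets it exactly when $M(t)>b$. This gives (2).

Finally, $(u^*_x,q)\in U(I)$ in $Q_1$, and $q=\sigma(u^*_x)$ elsewhere. So (3) follows from Proposition \ref{pro:mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PM}]
Take $f$ from Lemma \ref{lem:flux}(b), and define $u^*$ and $q$ as above. Again (1) follows from (R4) and the boundary condition. By (R3) we have $m_0\le u^*_x\le M_0$, and together with continuity at $t=0$ this gives (2). It also shows that $(u^*_x,q)\in U(I_i)$ in $Q_i$, and that $q=\sigma(u^*_x)$ outside $Q_1\cup Q_2$. Proposition \ref{pro:mix} gives (3).
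\end{proof}

\section{Blow-up with vanishing energy for Perona--Malik type equations}\label{sec:blowup}

We prove Theorem \ref{thm:blowup} by restarting the previous construction at the moment when it becomes classical. For small $\rho>0$, let $J(\rho)=[s^+_{-\rho},s^-_\rho]$. As $\rho\to0$, this interval shrinks to $\{0\}$, while $s^+_\rho\to\infty$ and $s^-_{-\rho}\to-\infty$.

\subsection*{The subsolution}
Start with $t_0=0$ and $u_0$. Suppose we have a time $t_j$ and a nonconstant function $u_j$ that satisfies (\ref{datum}) and has mean $\bar u_0$. Choose $\rho_j>0$, with $\rho_j\le\rho_{j-1}/2$ if $j\ge1$, so small that
\begin{itemize}
\item the intervals $I_j^+=[\rho_j,2\rho_j]$ and $I_j^-=[-2\rho_j,-\rho_j]$ are admissible;
\item the range of $u_j'$ lies in $(s^-_{-\rho_j},s^+_{\rho_j})$ but not in $J_j:=J(\rho_j)$;
\item $L^2|J_j|+2\rho_j\le\max_x\big|\int_0^x(u_j-\bar u_0)\,dy\big|$.
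\end{itemize}
Let $f_j$ be the flux of Lemma \ref{lem:flux}(b) for $I_j^-$, $I_j^+$ and the datum $u_j$. Let $u^*$ be its regular solution starting from $u_j$ at time $t_j$, and put $q=f_j(u^*_x)$. By (R3), $|q|\le2\rho_j$.

Stop at the first time $t_{j+1}$ at which the range of $u^*_x(\cdot,t)$ lies in $J_j$. This time is finite by (R4), and it exceeds $t_j$. At time $t_{j+1}$ the range contains an endpoint of $J_j$. So $u_{j+1}=u^*(\cdot,t_{j+1})$ is nonconstant, and the induction continues.

The function $v=\int_0^x(u^*-\bar u_0)\,dy$ satisfies $v_t=q$ and $\|v(\cdot,t_{j+1})\|_\infty\le L^2|J_j|$. Therefore
\[
L^2|J_j|+2\rho_j\le\|v(\cdot,t_j)\|_\infty\le L^2|J_j|+2\rho_j(t_{j+1}-t_j),
\]
and so $t_{j+1}-t_j\ge1$. Thus $u^*$ and $q$ are defined for all times. Adding over the time intervals shows that they satisfy (\ref{weak}).

\subsection*{The solutions}
Let
\[
Q_j^\pm=\{(x,t)\in\Omega\times(t_j,t_{j+1})\,|\,\pm q(x,t)>\rho_j\}.
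\]
For each $j$, at least one of these two sets is nonempty. In $Q_j^\pm$ we have $(u^*_x,q)\in U(I_j^\pm)$. In the rest of $\Omega\times(t_j,t_{j+1})$ we have $u^*_x\in J_j$, and hence $q=\sigma(u^*_x)$. Proposition \ref{pro:mix} gives infinitely many global weak solutions $u$ that are mixtures of $u^*$ over the pairs $(Q_j^\pm,I_j^\pm)$. We check (1)--(4) for any one of them.

\subsection*{Blow-up}
By (M3), the inequality $|u_x|\ge\min\{s^+_{2\rho_j},-s^-_{-2\rho_j}\}$ holds on a subset of $Q_j^+\cup Q_j^-$ of positive measure. This proves (3).

\subsection*{Energy and stability}
In $Q_j^\pm$, both $u_x$ and $u^*_x$ have the sign $\pm$ a.e. Each time slice of $Q_j^\pm$ is a disjoint union of open intervals, and $u=u^*$ at their endpoints. So for a.e. $t$, the functions $|u_x|$ and $|u^*_x|$ have the same integral over each such interval. They agree a.e. elsewhere by (M1). With (R3), this gives, for $j\ge1$ and a.e. $t\in[t_j,t_{j+1}]$,
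\[
\int_0^L|u_x(x,t)|\,dx=\int_0^L|u^*_x(x,t)|\,dx\le L|J_{j-1}|.
\]
Total variation is lower semicontinuous under uniform convergence, so the bound on $u_x$ holds for every $t\in[t_j,t_{j+1}]$. Thus $\|u_x(\cdot,t)\|_{L^1(\Omega)}\to0$. This implies (2), because $u(\cdot,t)$ has mean $\bar u_0$. It implies (4), because $0\le W(s)\le|s|\sup|\sigma|$.

\subsection*{Smoothness near the boundary}
The function $u^*_x$ is continuous and vanishes on $\partial\Omega\times[0,\infty)$. So there is a continuous function $\delta>0$ on $\R$ such that $u^*_x(x,t)\in J_j$ whenever $t\in[t_j,t_{j+1}]$ and $\dist(x,\partial\Omega)\le\delta(t)$. Let $G=\{(x,t)\,|\,\dist(x,\partial\Omega)<\delta(t)\}$. On $\overline{G\cap\Omega_\tau}$ we have
\[
u=u^*\quad\text{and}\quad u^*_t=\sigma'(u^*_x)u^*_{xx}.
\]
The functions $u^*$, $u^*_x$ and $u^*_{xx}$ are continuous across the times $t_j$. Hence they have on $\bar\Omega_\tau$ the H\"older regularity that (R1) gives on each time interval. The displayed equation then gives the H\"older continuity of $u_t$ on $\overline{G\cap\Omega_\tau}$, and (1) follows. \qed

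\section{Allocation of energy for non-Fourier type equations}\label{sec:NF}

To prove Theorem \ref{thm:NF}, fix an admissible interval $I=[-r,r]$ and take $f$, $a$ and $b$ from Lemma \ref{lem:flux}(a). Let $u^*$ be the regular solution for $f$, and put $q=f(u^*_x)$. Apply Proposition \ref{pro:mix} with
\[
Q_j=\{(x,t)\in\Omega\times(j,j+1)\,|\,a<u^*_x<b\},\quad I_j=I,\quad\epsilon_j=2^{-j}\qquad(j\ge0).
\]
Since $a<0<b$, (R4) shows that $Q_j=\Omega\times(j,j+1)$ for large $j$. It also shows that $\|q(\cdot,t)\|_\infty\to0$.

Let $u$ be any of the resulting solutions. Then (1) follows from (M2) and (R4). For large $j$, a.e. in $Q_j$ we have $u_x\in S^-(I)\cup S^+(I)$ and $|\sigma(u_x)|\le|q|+2^{-j}$. The continuity of $r\mapsto s^\pm_r$ gives (2).

Let $\ell$ be the affine function that agrees with $W$ at $s^-_0$ and $s^+_0$. By (2) and then (1), as $t\to\infty$ outside a null set,
\[
\begin{split}
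\mathcal E(u(\cdot,t))&=\int_0^L\ell(u_x)\,dx+o(1)\\
&=L\ell(0)+\ell'(0)\big(u(L,t)-u(0,t)\big)+o(1)=L\ell(0)+o(1).
\end{split}
\]
Since $0=\lambda_0s^+_0+(1-\lambda_0)s^-_0$, we have $\ell(0)=\lambda_0W(s^+_0)+(1-\lambda_0)W(s^-_0)$. This proves (3). \qed

\section{Proof of the oscillation lemma}\label{sec:osc}

Write $U=U(I)$, $K=K(I)$ and $d(\xi)=\dist(\xi,K)$, so that $d>0$ on $U$. The horizontal chord of $U$ through any point has both endpoints in $K$. Hence
\begin{equation}\label{chord}
\xi\in U,\ \ |h|<d(\xi)\quad\Longrightarrow\quad\xi+(h,0)\in U.
\end{equation}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(Q)$, and put $[\psi]=\sup(|\psi|+|\psi_x|+|\psi_t|+|\psi_{xt}|)$.

\subsection*{Step 1: The waves}
Let $z_0=(p,q)$. We choose $\psi_n\in C^\infty_c(Q)$, $n\ge1$, so that $h_n=(\psi_n)_{xx}$ and $z_n=z_{n-1}+(h_n,(\psi_n)_t)$ satisfy
\begin{equation}\label{induct}
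\begin{gathered}
z_n(Q)\subset U,\qquad[\psi_n]<2^{-n}\epsilon,\\
\|h_n\|\ge\tfrac13\|d(z_{n-1})\|,\qquad\sum_{k<n}|\langle h_k,h_n\rangle|\le2^{-n}.
\end{gathered}
\end{equation}
Given $z_{n-1}$, the function $d(z_{n-1})$ is positive, bounded and continuous on $Q$. So there is $A\in C^\infty_c(Q)$ with $0\le A<d(z_{n-1})$ and $\|A\|\ge\frac12\|d(z_{n-1})\|$. Put
\[
\psi_n=-N^{-2}A\sin Nx.
\]
As $N\to\infty$, we have $[\psi_n]=O(1/N)$ and $h_n=A\sin Nx+O(1/N)$ uniformly. Off $\supp A$ we have $z_n=z_{n-1}$. On $\supp A$, the values of $z_n$ lie within $O(1/N)$ of the set
\[
\{z_{n-1}(y)+(\theta A(y),0)\,|\,y\in\supp A,\ |\theta|\le1\},
\]
which is a compact subset of $U$ by (\ref{chord}). By the Riemann--Lebesgue lemma, $\langle h_k,h_n\rangle\to0$ for each $k<n$, and
\[
\|h_n\|^2\to\tfrac12\|A\|^2\ge\tfrac18\|d(z_{n-1})\|^2.
\]
Thus (\ref{induct}) holds for large $N$.

\subsection*{Step 2: The sum}
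By the last inequality in (\ref{induct}), for $0\le m<n$,
\begin{equation}\label{pyth}
\bigg|\,\Big\|\sum_{k=m+1}^nh_k\Big\|^2-\sum_{k=m+1}^n\|h_k\|^2\bigg|\le2^{1-m}.
\end{equation}
Since $z_0$ and $z_n$ take values in $U$, we have $|h_1+\cdots+h_n|\le\operatorname{diam}U$. So (\ref{pyth}) with $m=0$ gives $\sum\|h_k\|^2<\infty$. Then (\ref{pyth}) with large $m$ shows that $\sum h_k$ converges in $L^2$.

Put $\varphi=\sum\psi_n$. This series and its derivatives $\partial_x$, $\partial_t$, $\partial_x\partial_t$ converge uniformly, with $[\varphi]<\epsilon$. Moreover, $\varphi_{xx}=\sum h_k$ is bounded, vanishes a.e. outside $Q$, and has integral zero. Hence $\varphi_x$ is Lipschitz and (i) holds. Also, $z_n\to z_\infty:=(p+\varphi_{xx},q+\varphi_t)$ in $L^2(Q)$. As $d$ is Lipschitz,
\[
\|d(z_\infty)\|=\lim_{n\to\infty}\|d(z_{n-1})\|\le3\lim_{n\to\infty}\|h_n\|=0.
\]
This is (ii).

\subsection*{Step 3: Both phases occur}
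Suppose that only one phase occurs. Then $p+\varphi_{xx}=s^\pm_{q+\varphi_t}$ a.e. in $Q$, with one fixed sign. Integrating and using $\int_Q\varphi_{xx}=0$, we get
\[
\int_Q(p-s^\pm_q)=\int_Q(s^\pm_{q+\varphi_t}-s^\pm_q).
\]
The left side does not depend on $\epsilon$, and it is nonzero because $s^-_q<p<s^+_q$. The right side tends to $0$ with $\epsilon$, by the uniform continuity of $r\mapsto s^\pm_r$ on $I$. So (iii) holds if $\epsilon$ is small enough, which we may assume from the start. \qed

\end{document}
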